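\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Rankin-Cohen Operators for Jacobi Forms\\ of Arbitrary Degree and Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all scalar valued covariant bilinear differential operators for
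Jacobi forms of degree $n$ and positive scalar indices, for every $n$ and all
complex weights. The operators raising the weight by $2l$ are obtained from
one explicit polynomial family. We give a closed formula for the dimension of
their space, which is generically $l+1$ but can be as large as $(l+1)^2$.
For several forms with matrix indices and vector valued output we write down
all operators as soon as one weight is non-singular, and we find the exact
condition under which the dimensions do not depend on the weights.
\end{abstract}

\section{Introduction and results}

The brackets of Rankin \cite{R} and Cohen \cite{C} produce an elliptic modular
form from the derivatives of two given ones. For Jacobi forms on $\HH\times\C$
the first such brackets appear in \cite[Theorem 9.5]{EZ} and \cite{Ch}.
Choie and Eholzer \cite[Theorem 1.1]{CE} then wrote down
$\lfloor v/2\rfloor+1$ brackets raising the weight by $v$. By a theorem of
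B\"ocherer (\cite{Boe}, see \cite[Theorem 2.3]{CE}) there are no others when
the weights are large. Choie and Eholzer asked for extensions to higher Jacobi
forms and to multilinear operators. Still in degree one, Choie and Kim
\cite{CK} constructed brackets for matrix indices, and Raum and Shepler
\cite{RS} recently found further families inside B\"ocherer's space.
For Siegel modular forms of any degree there are Ibukiyama's criterion
\cite{Ibu}, the recursion of \cite{EI} and the formulas of \cite{PZ,Cl}.
Through the Fourier-Jacobi expansion these give one scalar valued bracket for
Jacobi forms of higher degree for each even $v$.

Here we find all brackets for Jacobi forms on $\HH_n\times\C^n$, with no
condition on the degree $n$ or on the weights.

We need some notation. Partitions have at most $n$ parts and are identified
with their diagrams. The box $(i,j)$ lies in row $i$ and column $j$, and
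$\nu^*_j$ is the length of column $j$ of $\nu$. Put
\[
 \ct(i,j)=j-1-\tfrac{i-1}2,\qquad
 (\kappa)_\nu=\prod_{\square\in\nu}(\kappa+\ct\square).
\]
Let $C_\nu$ be the zonal polynomial of $\nu$. For a symmetric matrix variable
$W$ let $\partial_W=(\frac{1+\delta_{ab}}2\,\partial/\partial W_{ab})$.
Fix $l\ge0$. For $\nu\subset\rho\subset(l^n)$ put
$\bar\rho=(l-\rho_n,\dots,l-\rho_1)$ and
\begin{align*}
 p_{\nu\rho}(X)&=\prod_{1\le j\le l,\ \nu_j^*=\rho_j^*}(X+\nu^*_j-2j),\\
 \Phi_{\nu\rho}(T,T',x)&=
 \frac{C_\nu(T\partial_W)\,C_{\bar\rho}(T'\partial_{W'})}{|\nu|!\,|\bar\rho|!}\,
 \det(W-W'-2xx^t)^l\Big|_{W=W'=0},
\end{align*}
where $T,T'$ are symmetric $n\times n$ matrices and $x$ is a column vector.
Given indices $m,m'>0$, a polynomial $P(T,T',x)$ is the \emph{symbol} of the
bilinear operator obtained by substituting
\[
 T=\frac{\partial_\tau}{2\pi i}-\frac{\nabla\nabla^t}{4m},\qquad
 T'=\frac{\partial'_\tau}{2\pi i}-\frac{\nabla'\nabla'^t}{4m'},\qquad
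 x=\frac{m'\nabla-m\nabla'}{2\sqrt{mm'(m+m')}}.
\]
Here $\nabla$ is the column $\frac1{2\pi i}(\partial/\partial z_a)_a$. Unprimed
derivatives act on the first function and primed ones on the second. Thus $T$
and $T'$ are the matrix heat operators. Let $\cR_v(k,k')$ be the space of
covariant bilinear differential operators from weights $k,k'$ and indices
$m,m'$ to weight $k+k'+v$ and index $m+m'$ (see \S2).

Our first result extends the main theorem of \cite{CE} to every degree.

\begin{thm}\label{A}
Let $n\ge1$ and $l\ge0$. Let $k,k'\in\C$ satisfy
$(k-\frac12)_{(l^n)}(k'-\frac12)_{(l^n)}\ne0$, which holds for example if
$k,k'>n/2$. Then, for every $X\in\C$, the operator $\{\cdot,\cdot\}_{X,l}$
with symbol
\[
 \sum_{\nu\subset\rho\subset(l^n)}
 \frac{p_{\nu\rho}(X)}{(k-\frac12)_\nu\,(k'-\frac12)_{\bar\rho}}\
 \Phi_{\nu\rho}(T,T',x)
\]
is covariant, and the coefficients of $1,X,\dots,X^l$ form a basis of
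$\cR_{2l}(k,k')$. If $f,f'$ are Jacobi forms of degree $n$, weights $k,k'$ and
indices $m,m'$, then $\{f,f'\}_{X,l}$ is a Jacobi form of weight $k+k'+2l$ and
index $m+m'$. It is a cusp form if $l>0$.
\end{thm}

For $n=1$ and large weights this family spans the same space as that of
\cite{CE}, although the parameter $X$ is a different one.

At the weights excluded in Theorem \ref{A} the same formula, cut into suitable
pieces, still gives every operator. This is Theorem \ref{all} below, and it
leads to the exact dimension at all weights.

\begin{thm}\label{B}
Let $n\ge1$, $l\ge0$ and $k,k'\in\C$ be arbitrary.
\begin{enumerate}
\item The dimension of $\cR_{2l+1}(k,k')$ is $l+1$ if $n=1$, and $0$ if $n\ge2$.
\item If $2k$ or $2k'$ is not an integer, then $\dim\cR_{2l}(k,k')=l+1$.
\item If $2k,2k'\in\Z$, put
\[
 b_1=\tfrac n2+1-k,\qquad b_2=\tfrac n2+1-k',\qquad b_3=k+k'+2l-1-\tfrac n2
\]
and $e=\sum_{i=1}^3\min(l,\lfloor b_i\rfloor)-2l$. Then
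\[
 \dim\cR_{2l}(k,k')=l+1+\max\Big(0,\ e(l+1)-\sum_{i:\ b_i\in\{1,\dots,l\}}b_i\Big).
\]
\end{enumerate}
\end{thm}

In degree one the dimension is therefore $\lfloor v/2\rfloor+1$ without
exception, unlike for elliptic modular forms (cf.\ \cite{KP}). In any degree
$\dim\cR_{2l}=l+1$ as soon as one of the two weights exceeds $n/2$. This value
does not persist at all weights: for $k=k'=1$ and $n=2l+1$ the dimension is
$(l+1)^2$, which is the largest possible.

The last theorem concerns $N\ge2$ Jacobi forms of degree $n$, with weights
$k_i\in\C$ and positive semi-definite $h\times h$ indices $m_i$. Put
\[
 \kappa_i=k_i-\tfrac12\rank m_i,\qquad s=\sum_i\rank m_i-\rank\sum_i m_i ,
\]
so that $s=(N-1)h$ for definite indices. Call $\kappa$ \emph{singular} if
$2\kappa$ is an integer $\le n-1$. Let $\omega$ be an irreducible polynomial
representation of $\mathrm{GL}(n,\C)$. A polynomial map $P$ in symmetric
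matrices $T_i$ and $x\in M_{n,s}$ has \emph{type} $\omega$ if
$P(gT_ig^t,gx)=\omega(g)P(T_i,x)$. Let $g_\omega$ be the dimension of the space
of maps $q(T_2,\dots,T_N,x)$ of type $\omega$. Let $\cR_\omega$ be the space
of covariant $N$-linear operators with values in weight
$\det^{k_1+\dots+k_N}\otimes\,\omega$ and index $\sum m_i$.

\begin{thm}\label{M}
\begin{enumerate}
\item If some $\kappa_i$ is not singular, then $\dim\cR_\omega=g_\omega$, and
all operators are given by formula \eqref{multi} below.
\item If $s\ge2n-1$, then $\dim\cR_\omega=g_\omega$ for all $\omega$ and all
complex weights.
\item If $s\le 2n-2$, then $\dim\cR_{\det^2}>g_{\det^2}$ for some weights with
all $2\kappa_i\in\Z_{\ge0}$.
\end{enumerate}
\end{thm}

The remaining weights for which non-zero Jacobi forms exist are treated in
Proposition \ref{sing}.

Several ingredients come from earlier work. The translation of covariance into
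a differential equation for the symbol follows Ibukiyama \cite{Ibu} and the
F-method of Kobayashi and Pevzner \cite{KP}. Dividing the components of
$\det(T-T')^l$ by Pochhammer symbols is the construction of Peng and Zhang
\cite{PZ} for tube domains. The products $p_{\nu\nu}(X)$ are generating
functions for the one-row shifted Jack polynomials of \cite{OO}, though we do
not use this.

Sections 2 and 3 collect what we need about Jacobi forms and about polynomials
on symmetric matrices. The three theorems are proved in \S4, \S5 and \S6.
In \S7 we say what remains open.

\section{Jacobi forms and covariant operators}

A general reference is \cite{Zi}. Write $\ee(Y)=\exp(2\pi i\tr Y)$. For a
function of $(\tau,z)\in\HH_n\times M_{h,n}(\C)$, for
$M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{Sp}(2n,\R)$
and for $\lambda,\mu\in M_{h,n}(\R)$ put
\begin{align*}
 f|_{k,m}M&=\det(c\tau+d)^{-k}\,\ee\big(-mz(c\tau+d)^{-1}cz^t\big)\,
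            f\big(M\tau,z(c\tau+d)^{-1}\big),\\
 f|_m(\lambda,\mu)&=\ee\big(m(\lambda\tau\lambda^t+2\lambda z^t)\big)\,
            f(\tau,z+\lambda\tau+\mu).
\end{align*}
In weight $\det^k\otimes\,\omega$ the first formula has the extra factor
$\omega(c\tau+d)^{-1}$. Write $m=A^tA$, where $A$ is real and has $\rank m$
rows. We only consider functions which depend on $z$ through $Az$; for definite
$m$ this is no restriction. The basic examples are
\[
 E_{T,u}=\ee\big((T+uu^t)\tau+2uAz\big)\qquad(T=T^t,\ u\in M_{n,\rank m}).
\]

\begin{df}
Let $k$ be an integer and $m$ a half-integral matrix. A Jacobi form of weight
$k$ and index $m$ is a holomorphic function which is fixed by all integral $M$
and $(\lambda,\mu)$, and whose Fourier series involves only the $E_{T,u}$ with
$T,u$ real and $T\ge0$. It is a cusp form if only $T>0$ occur.
\end{df}

A multilinear differential operator with holomorphic coefficients is
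\emph{covariant} if it intertwines the infinitesimal versions of the two
actions. This makes sense for all complex weights. For integral weights it is
equivalent to intertwining the actions themselves.

Let $D$ be an $N$-linear operator with constant coefficients, and let
$m_i=A_i^tA_i$. Then
$D(E_{T_1,u_1},\dots,E_{T_N,u_N})=P\cdot\prod E_{T_i,u_i}$ for a polynomial
$P(T_i,u_i)$, its symbol. Every polynomial is the symbol of exactly one such
$D$. Put $u=(u_1,\dots,u_N)$, stack the $A_i$ to form a matrix $A$, and let the
$s$ columns of $K$ be an orthonormal basis of $\ker A^t$. Put
$x=uK\in M_{n,s}$. For $N=2$ and $h=1$ we take
$K=(\sqrt{m'},-\sqrt m)^t/\sqrt{m+m'}$ and recover the symbols of \S1.

With $\partial=\partial_T$, the Bessel operator (cf.\ \cite[Ch.\ XV]{FK}) is the
matrix
\[
 (\cB_\kappa)_{ab}=\kappa\,\partial_{ab}+\sum_{c,d}T_{cd}\,\partial_{ac}\partial_{db}.
\]
We write $\cB^{(i)}$ for $\cB_{\kappa_i}$ acting on the variable $T_i$, and
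$\partial_x$ for the $n\times s$ matrix of partial derivatives in $x$.

\begin{prop}\label{symbol}
The elements of $\cR_\omega$ are the operators with constant coefficients whose
symbol is a polynomial $P(T_1,\dots,T_N,x)$ of type $\omega$ with
\begin{equation}\label{main}
 \Big(\sum_i\cB^{(i)}+\tfrac14\partial_x\partial_x^t\Big)P=0 .
\end{equation}
\end{prop}

\begin{proof}
Covariance under translations in $\tau$ and $z$ means that the coefficients are
constant. The element $(\lambda,0)$ sends $E_{T_i,u_i}$ to
$E_{T_i,u_i+\lambda^tA_i^t}$. Covariance under these elements therefore means
that $P$ depends on $u$ only through $x$. The element
$\mathrm{diag}(g^t,g^{-1})$ sends $E_{T,u}$ to $\det(g)^kE_{gTg^t,gu}$, so
covariance under $\mathfrak{gl}_n$ means that $P$ has type $\omega$.

Assume these conditions. It remains to consider, for symmetric $c$, the
derivative $\xi_c$ at $\epsilon=0$ of the action of
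$\left(\begin{smallmatrix}1&0\\-\epsilon c&1\end{smallmatrix}\right)$.
For $E_i=E_{T_i,u_i}$ and $w_i=\tau u_i+z^tA_i^t$, differentiation gives
\begin{align*}
 \xi_cE_i&=\tr\big(c\,[k_i\tau+2\pi i(\tau T_i\tau+w_iw_i^t)]\big)E_i,\\
 \cB^{(i)}E_i&=2\pi i\,[\kappa_i\tau+2\pi i\,\tau T_i\tau]\,E_i,\\
 \tfrac14\partial_{u_i}\partial_{u_i}^tE_i
   &=2\pi i\,[\tfrac12(\rank m_i)\,\tau+2\pi i\,w_iw_i^t]\,E_i .
\end{align*}
Hence
$2\pi i\,\xi_cE_i=\tr\big(c\,(\cB^{(i)}+\frac14\partial_{u_i}\partial^t_{u_i})\big)E_i$.

The operator $D_c=\sum_iD(\dots,\xi_cf_i,\dots)-\xi_cD(f_1,\dots,f_N)$ has
polynomial coefficients. The commutator of $\xi_c$ with an infinitesimal
translation is a generator of one of the kinds already treated. So $D_c$
commutes with translations and has constant coefficients. Its symbol is found
by applying it to the $E_i$ and putting $(\tau,z)=(0,0)$, where the
coefficients of $\xi_c$ vanish. Up to the factor $2\pi i$ the result is
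$\sum_i\tr\big(c\,(\cB^{(i)}+\frac14\partial_{u_i}\partial_{u_i}^t)\big)P$.
Since $K^tK=1$, this vanishes for all $c$ exactly when \eqref{main} holds.
\end{proof}

The Siegel analogue of the following corollary is in \cite{EI}.

\begin{cor}\label{cusp}
Every element of $\cR_{\det^v}$ maps Jacobi forms to Jacobi forms, and to cusp
forms if $v>0$.
\end{cor}

\begin{proof}
The product $\prod E_{T_i,u_i}$ is an exponential $E_{T,\cdot}$ of index
$\sum m_i$ with $T=\sum T_i+xx^t$. If all $T_i\ge0$ and $x$ is real, then
$T\ge0$. If $Ta=0$ for a real unit vector $a$, then $g=1-aa^t$ fixes all $T_i$
and $x$. At such a point $P=\det(g)^vP=0$.
\end{proof}

\section{Polynomials on symmetric matrices}

We recall some standard facts from \cite[Ch.\ XI, XII]{FK} and
\cite[VI.6, VI.10, VII.3]{Mac}. The space $\cP$ of polynomials in a symmetric
matrix $T$ is the direct sum of irreducible $\mathrm{GL}(n)$-modules $\cP_\nu$
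of highest weight $2\nu$. Let $\pi_\nu$ be the projection onto $\cP_\nu$. The
space $\cP_{(1,1)}$ is spanned by the minors $T_{ab}T_{cd}-T_{ac}T_{bd}$. One
has $C_\nu(TW)\in\cP_\nu\otimes\cP_\nu$ and
\begin{equation}\label{zonal}
 e^{\tr TW}=\sum_\nu\frac{C_\nu(TW)}{|\nu|!},\qquad
 \det(1-T)^{-\kappa}=\sum_\nu(\kappa)_\nu\frac{C_\nu(T)}{|\nu|!}.
\end{equation}
By Pieri's rule $\pi_\nu\partial\pi_\rho=0$ unless $\rho$ is obtained from
$\nu$ by adding one box. If $\rho/\nu$ consists of two boxes in different rows,
then $C_\rho$ occurs in $C_{(1,1)}C_\nu$ with non-zero coefficient. For the
Fischer inner product the $\cP_\nu$ are orthogonal, and $q(\partial)$ is adjoint
to multiplication by a real polynomial $q$. Therefore
\begin{equation}\label{pieri}
 \pi_\nu\,C_{(1,1)}(\partial)\,\pi_\rho\ne0
 \quad\text{if $\rho/\nu$ consists of two boxes in different rows.}
\end{equation}

\begin{lem}\label{omega}
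Let $\Omega=\sum T_{ab}T_{cd}\,\partial_{bc}\partial_{da}$, and let
$\delta=x^t\partial x$ for a column vector $x$.
\begin{enumerate}
\item $\Omega$ acts on $\cP_\nu$ by the scalar
$\Omega_\nu=2\sum_{\square\in\nu}\ct\square$.
\item If $\rho/\nu$ is a box, then
$\pi_\nu\cB_\kappa\pi_\rho=(\kappa+\ct(\rho/\nu))\,\pi_\nu\partial\pi_\rho$.
All other blocks of $\cB_\kappa$ vanish.
\item $[\delta,[\delta,\Omega]]=2\delta^2$, and
$q(\ad\partial)\,\Omega=-q(\partial)$ for $q\in\cP_{(1,1)}$.
\end{enumerate}
\end{lem}

\begin{proof}
The Lie algebra $\mathfrak{gl}_n$ acts by the entries of $2T\partial$. Its
Casimir operator is $4\Omega+2(n+1)\tr(T\partial)$, and on $\cP_\nu$ it has the
value $\sum2\nu_i(2\nu_i+n+1-2i)$. Thus $\Omega_\nu=\sum\nu_i(\nu_i-i)$, which
is (1). Part (2) follows from
$\cB_\kappa=\kappa\partial+\frac12[\partial,\Omega]$. Part (3) follows from
$[\partial_{ab},[\partial_{cd},\Omega]]
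=\partial_{ac}\partial_{bd}+\partial_{ad}\partial_{bc}$.
\end{proof}

Let $[\kappa]_\nu$ be the product of the non-zero factors of $(\kappa)_\nu$.
Let $S_\kappa$ be the invertible operator which multiplies $\cP_\nu$ by
$[\kappa]_\nu$. Part (2) of the lemma says that
\begin{equation}\label{conj}
 \pi_\nu\,S_\kappa\cB_\kappa S_\kappa^{-1}\,\pi_\rho=
 \begin{cases}
  \pi_\nu\partial\pi_\rho&\text{if }\kappa+\ct(\rho/\nu)\ne0,\\
  0&\text{if }\kappa+\ct(\rho/\nu)=0 .
 \end{cases}
\end{equation}
For non-singular $\kappa$ the matrix $\cB_\kappa$ is thus conjugate to
$\partial$. In particular its entries commute, and by continuity they do so for
all $\kappa$.

\section{A proof of Theorem \ref{A}}

In this section and the next $N=2$, $s=1$, $\kappa=k-\frac12$ and
$\kappa'=k'-\frac12$. The proof rests on three lemmas. The first one eliminates
the variable $x$.

\begin{lem}\label{restrict}
Let $B$ be a symmetric $n\times n$ matrix of commuting, locally nilpotent
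operators on a vector space $V$. A solution $P\in V[x_1,\dots,x_n]$ of
$(B+\frac14\partial_x\partial_x^t)P=0$ is determined by its terms of degree at
most $1$. An element $P_0\in V$ is the constant term of an even solution if and
only if $q(B)P_0=0$ for all $q\in\cP_{(1,1)}$. That solution is
\[
 \mathcal E(B)P_0,\qquad\text{where}\quad
 \mathcal E(B)=\sum_{r\ge0}\frac{(-4)^r}{(2r)!}(x^tBx)^r .
\]
\end{lem}

\begin{proof}
The equation expresses each Taylor coefficient through those of degree smaller
by $2$. For even $P$ it is equivalent to
\[
 \partial_{x_{a_1}}\cdots\partial_{x_{a_{2r}}}P(0)
 =(-4)^rB_{a_1a_2}\cdots B_{a_{2r-1}a_{2r}}P_0\qquad(r\ge0).
\]
The right hand sides are symmetric in all indices exactly when
$B_{ab}B_{cd}P_0=B_{ac}B_{bd}P_0$ for all $a,b,c,d$.
\end{proof}

Taking $g=-1$ shows that a polynomial of type $\det^{2l}$ is even in $x$. We
next describe the possible constant terms. By \eqref{zonal}, $\Phi_{\nu\rho}$ is
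the component of $\det(T-T'-2xx^t)^l$ in
$\cP_\nu\otimes\cP_{\bar\rho}\otimes\C[x]$. We call a component in this space a
$(\nu,\rho)$-component.

The character $\det^{2l}$ occurs in $\cP_\sigma\otimes\cP_{\sigma'}$ only if
$\sigma\subset(l^n)$ and $\sigma'=\bar\sigma$, and then it occurs once. Hence
\[
 \Delta:=\det(T-T')^l=\sum_{\sigma\subset(l^n)}\Phi_{\sigma\sigma}.
\]
Putting $T'=1$ and using \eqref{zonal} and $(-l)_\sigma\ne0$, we see that
$\Phi_{\sigma\sigma}\ne0$. By Schur's lemma $\Phi_{\sigma\sigma}$ is a
non-degenerate tensor in $\cP_\sigma\otimes\cP_{\bar\sigma}$.

Regard a function $c:\sigma\mapsto c_\sigma$ as the operator
$\sum c_\sigma\pi_\sigma$ in the variable $T$. Every polynomial in $T,T'$ of
type $\det^{2l}$ is then $c\Delta=\sum c_\sigma\Phi_{\sigma\sigma}$ for a unique
function $c$ on the partitions in $(l^n)$. Write $\partial'=\partial_{T'}$.
Since $\partial'\Delta=-\partial\Delta$, we have
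\begin{equation}\label{ad}
 q(\partial+\partial')\,c\Delta=\big(q(\ad\partial)\,c\big)\Delta
 \qquad(q\in\cP).
\end{equation}
The $(\nu,\rho)$-component of \eqref{ad} is
$\pi_\nu(q(\ad\partial)c)\pi_\rho\,\Phi_{\rho\rho}$. It involves only the
values $c_\sigma$ with $\nu\subset\sigma\subset\rho$. For $|\rho/\nu|=2$, its
vanishing for all $q\in\cP_{(1,1)}$ is equivalent to
\begin{equation}\tag{$E_{\nu\rho}$}
 \pi_\nu\big(q(\ad\partial)\,c\big)\pi_\rho=0
 \qquad\text{for all }q\in\cP_{(1,1)} .
\end{equation}

The second lemma solves these equations. We abbreviate
$p_\sigma=p_{\sigma\sigma}$.

\begin{lem}\label{key}
The function $c_\sigma=p_\sigma(X)$ satisfies all equations $(E_{\nu\rho})$, and
\begin{equation}\label{ext}
 \mathcal E(\partial+\partial')\,c\Delta
 =\sum_{\nu\subset\rho\subset(l^n)}p_{\nu\rho}(X)\,\Phi_{\nu\rho}.
\end{equation}
\end{lem}

\begin{proof}
Adding a box $\square$ to $\sigma$ changes one factor of $p_\sigma$, from
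$X-2\ct\square-2$ to $X-2\ct\square-1$.

Write $q\in\cP_{(1,1)}$ as $\sum q_{IJ}T_IT_J$ with $q_{IJ}=q_{JI}$, where
$I,J$ are pairs of indices. For $\nu\subsetneq\sigma\subsetneq\rho$ put
$G_\sigma=\sum q_{IJ}\,\pi_\nu\partial_I\pi_\sigma\partial_J\pi_\rho$. For any
function $c$,
\begin{equation}\label{block}
 \pi_\nu\big(q(\ad\partial)c\big)\pi_\rho
 =\sum_\sigma(c_\rho+c_\nu-2c_\sigma)\,G_\sigma,\qquad
 \sum_\sigma G_\sigma=\pi_\nu q(\partial)\pi_\rho .
\end{equation}
If the two boxes of $\rho/\nu$ lie in one column, then
$p_\rho+p_\nu-2p_\sigma=0$. Otherwise the identity
$(a+1)(b+1)+ab-2(a+1)b=a-b+1$ gives
\[
 p_\rho+p_\nu-2p_\sigma
 =\big(2\ct(\rho/\sigma)-2\ct(\sigma/\nu)+1\big)\,p_{\nu\rho}
 =(\Omega_\rho+\Omega_\nu-2\Omega_\sigma+1)\,p_{\nu\rho}.
\]
The block \eqref{block} then equals
$p_{\nu\rho}\,\pi_\nu\big(q(\ad\partial)\Omega+q(\partial)\big)\pi_\rho$, which
is zero by Lemma \ref{omega}.

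Next we show by induction on $r$ that
\begin{equation}\label{ind}
 \pi_\nu\big((\ad\delta)^rc\big)\pi_\rho
 =(2r-1)!!\ p_{\nu\rho}\ \pi_\nu\delta^r\pi_\rho\qquad(|\rho/\nu|=r).
\end{equation}
The case $r=0$ is trivial. Both sides are equivariant maps from $\cP_\rho$ to
$\cP_\nu\otimes\C[x]$. By Pieri's rule they vanish unless the boxes of
$\rho/\nu$ lie in distinct columns. So let $\rho/\nu$ consist of $r+1$ boxes in
distinct columns. For a chain
$\gamma:\nu=\sigma_0\subsetneq\dots\subsetneq\sigma_{r+1}=\rho$ put
$\delta_\gamma=\pi_{\sigma_0}\delta\pi_{\sigma_1}\cdots\delta\pi_{\sigma_{r+1}}$.
By induction the left hand side of \eqref{ind} for $r+1$ is $(2r-1)!!$ times
\begin{align*}
 \sum_\gamma(p_{\sigma_1\rho}-p_{\nu\sigma_r})\,\delta_\gamma
 &=p_{\nu\rho}\sum_\gamma
   \big(1+2\ct(\rho/\sigma_r)-2\ct(\sigma_1/\nu)\big)\,\delta_\gamma\\
 &=p_{\nu\rho}\ \pi_\nu\big(\delta^{r+1}+[\delta^r,[\delta,\Omega]]\big)\pi_\rho .
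\end{align*}
By Lemma \ref{omega} we have $[\delta^r,[\delta,\Omega]]=2r\delta^{r+1}$. This
proves \eqref{ind}.

Finally $\det(T-T'-2xx^t)^l=e^{-2\delta}\Delta$, so that
$\Phi_{\nu\rho}=\frac{(-2)^r}{r!}\pi_\nu\delta^r\Phi_{\rho\rho}$ with
$r=|\rho/\nu|$. Since $\frac{(-4)^r}{(2r)!}(2r-1)!!=\frac{(-2)^r}{r!}$, formula
\eqref{ext} follows from \eqref{ad} and \eqref{ind}.
\end{proof}

The third lemma shows that there are no other solutions. In \S5 we will need it
for arbitrary intervals of partitions.

\begin{lem}\label{interval}
Let $\alpha\subset\beta\subset(l^n)$ and
$Y=\{\sigma:\alpha\subset\sigma\subset\beta\}$. Let $U$ be the span of the
$p_\sigma$ with $\sigma\in Y$.
\begin{enumerate}
\item $U$ consists of all multiples of $p_{\alpha\beta}$ of degree at most $l$.
\item The functions on $Y$ which satisfy all $(E_{\nu\rho})$ with
$\nu,\rho\in Y$ are exactly the functions $\sigma\mapsto\Lambda(p_\sigma)$ with
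$\Lambda\in U^*$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $J$ be the set of columns which meet $\beta/\alpha$, so that
$|J|=l-\deg p_{\alpha\beta}$. For $j\in J$ let $\alpha^{(j)}\in Y$ be obtained
by extending row $\alpha^*_j+1$ of $\alpha$ to length $j$. These are all the
$\rho\in Y$ for which $\rho/\alpha$ occupies exactly one row.

For any $\sigma$ the zeros $2j-\sigma_j^*$ of $p_\sigma$ are at least $2$ apart.
Let $X_j=2j-\alpha^*_j$ be the zeros of $p_\alpha$. The polynomial
$p_{\alpha^{(j)}}$ vanishes at $X_i$ for $i>j$. It vanishes at $X_j-1$, and
hence not at $X_j$. So $p_\alpha$ and the $p_{\alpha^{(j)}}$ are $|J|+1$
independent elements of $U$. As $p_{\alpha\beta}$ divides every $p_\sigma$ with
$\sigma\in Y$, this proves (1).

By Lemma \ref{key} the functions $\Lambda(p_\sigma)$ form a space of solutions
of dimension $|J|+1$. Conversely, let $\rho\in Y$ be such that $\rho/\alpha$
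occupies at least two rows. Removing the last box from each of the lowest two of
these rows gives a partition $\nu\in Y$. By \eqref{block} and \eqref{pieri},
the equation $(E_{\nu\rho})$ determines $c_\rho$ from values at smaller elements
of $Y$. A solution is therefore determined by its values at $\alpha$ and the
$\alpha^{(j)}$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $P$ have type $\det^{2l}$ and put $Q=(S_\kappa\otimes S_{\kappa'})P$. Only
partitions contained in $(l^n)$ occur in $P$. By \eqref{conj} and the hypothesis
on the weights, \eqref{main} becomes
$(\partial+\partial'+\frac14\partial_x\partial_x^t)Q=0$. By Lemma
\ref{restrict} the solutions are the $\mathcal E(\partial+\partial')c\Delta$,
where $c$ satisfies all $(E_{\nu\rho})$. By Lemma \ref{interval} with
$\alpha=\emptyset$ and $\beta=(l^n)$, the coefficients of $1,X,\dots,X^l$ in
$p_\sigma(X)$ form a basis of the space of these $c$. Formula \eqref{ext} gives
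the stated symbols. The last assertions follow from Corollary \ref{cusp}.
\end{proof}

\section{Arbitrary weights and a proof of Theorem \ref{B}}

Let $k,k'\in\C$. For $\sigma\subset(l^n)$ let $o(\sigma)$ and $o'(\sigma)$ be the
numbers of vanishing factors in $(\kappa)_\sigma$ and in
$(\kappa')_{\bar\sigma}$. For $d,d'\ge0$ put
\[
 Y_{d,d'}=\{\sigma\subset(l^n):o(\sigma)\ge d,\ o'(\sigma)\ge d'\},\qquad
 U_{d,d'}=\mathrm{span}\{p_\sigma:\sigma\in Y_{d,d'}\}.
\]
Define $b_1,b_2,b_3$ by the formulas of Theorem \ref{B}. The vanishing factors
of $(\kappa)_{(l^n)}$ and of $(\kappa')_{(l^n)}$ belong to the boxes $(r_1,j_1)$
and $(r_2,j_2)$, respectively, with
\begin{equation}\label{zero}
 r_i=n+2(j_i-b_i),\qquad1\le r_i\le n,\quad1\le j_i\le l .
\end{equation}
Each of these two sets of boxes is a chain with steps $(2,1)$. Let $(r_1,j_1)$
be the $d$-th box of the first chain and $(r_2,j_2)$ the $d'$-th box of the
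second. Then
\begin{equation}\label{Y}
 Y_{d,d'}=\{\sigma:\ \sigma^*_j\ge r_1\text{ for }j\le j_1,\quad
                     \sigma^*_j\le n-r_2\text{ for }j>l-j_2\}.
\end{equation}
For $d=0$ or $d'=0$ the corresponding condition is absent. If $d$ or $d'$
exceeds the length of its chain, the set is empty. So each $Y_{d,d'}$ is empty
or an interval, and Lemma \ref{interval} describes $U_{d,d'}$ explicitly.

\begin{thm}\label{all}
For all $k,k'\in\C$ there is an isomorphism
\[
 \bigoplus_{d,d'\ge0}\big(U_{d,d'}/(U_{d+1,d'}+U_{d,d'+1})\big)^*
 \ \longrightarrow\ \cR_{2l}(k,k').
\]
It sends a linear form $\Lambda$ in the summand $(d,d')$ to the operator with
symbol
\[
 \sum_{\substack{\nu\subset\rho\subset(l^n)\\ o(\nu)=d,\ o'(\rho)=d'}}
 \frac{\Lambda(p_{\nu\rho})}{[\kappa]_\nu\,[\kappa']_{\bar\rho}}\ \Phi_{\nu\rho}.
\]
\end{thm}

\begin{proof}
In the last sum all $\sigma$ between $\nu$ and $\rho$ lie in $Y_{d,d'}$. So
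$p_{\nu\rho}\in U_{d,d'}$ by Lemma \ref{interval}, and the formula makes sense.

Give a $(\nu,\rho)$-component the bidegree $(o(\nu),o'(\rho))$. The entries of
$\partial+\partial'$ increase neither degree. By \eqref{conj}, conjugation by
$S_\kappa\otimes S_{\kappa'}$ turns $\cB^{(1)}+\cB^{(2)}$ into the part $B$ of
$\partial+\partial'$ which preserves the bidegree. The solution space is
therefore the direct sum of its bihomogeneous parts. Moreover, for any
polynomial $q$, the operator $q(B)$ is the part of $q(\partial+\partial')$ which
preserves the bidegree.

A constant term of bidegree $(d,d')$ has the form $c\Delta$, where $c$ is
supported on $Y_{d,d'}$ and vanishes on $Y_{d+1,d'}\cup Y_{d,d'+1}$. By Lemma
\ref{restrict} it extends to a solution if and only if $(E_{\nu\rho})$ holds
whenever $o(\nu)=d$ and $o'(\rho)=d'$. For the other pairs $\nu\subset\rho$ in
$Y_{d,d'}$ we have $o(\nu)>d$ or $o'(\rho)>d'$. Then $c$ vanishes between $\nu$
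and $\rho$, and $(E_{\nu\rho})$ holds trivially. By Lemma \ref{interval} the
admissible $c$ are thus given on $Y_{d,d'}$ by $c_\sigma=\Lambda(p_\sigma)$,
with $\Lambda$ as in the theorem.

The solution $\mathcal E(B)c\Delta$ is the part of bidegree $(d,d')$ of
$\mathcal E(\partial+\partial')c\Delta$. Applying $\Lambda$ to the components of
\eqref{ext} of that bidegree gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
\emph{Odd $v$.} For $n=1$ the assertion is the case $N=2$, $s=1$ of Theorem
\ref{M}(2), which is proved independently in \S6. Let $n\ge2$ and let $P$ have
type $\det^v$ with $v$ odd. For diagonal $T,T'$, sign changes of the coordinates
show that $P$ is divisible by $x_1\cdots x_n$. A generic pair $T,T'$ can be
diagonalised simultaneously, so $P$ has no terms of degree at most $1$ in $x$.
If $P$ solves \eqref{main}, it vanishes by Lemma \ref{restrict}.

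\emph{Even $v$: reduction to pairs of boxes.} For $d,d'\ge1$ put
\[
 W=U_{d,d'},\quad W_1=U_{d,d'-1},\quad W_2=U_{d-1,d'},\quad
 \varepsilon_{d,d'}=\dim(W_1\cap W_2)-\dim W .
\]
Use $\dim(W_1+W_2)=\dim W_1+\dim W_2-\dim(W_1\cap W_2)$ in Theorem \ref{all}.
The sum telescopes, and $\dim U_{0,0}=l+1$, so
\[
 \dim\cR_{2l}(k,k')=l+1+\sum_{d,d'\ge1}\varepsilon_{d,d'} .
\]
Only pairs of boxes \eqref{zero} contribute. There are none unless $2k$ and
$2k'$ are both integers, and this proves (2).

\emph{The contribution of one pair.} Let $2k,2k'\in\Z$ and fix a pair of boxes.
Put
\[
 r_3=2n+2-r_1-r_2,\qquad j_3=2l+2-j_1-j_2 .
\]
Since $b_1+b_2+b_3=2l+1+\frac n2$, we have $r_3=n+2(j_3-b_3)$. For $i=1,2$ let
$\theta_i=1$ if $r_i=n$, and $\theta_i=0$ otherwise.

The set \eqref{Y} is empty exactly when $r_3\le n+1$ and $j_3\le l+1$.
Otherwise $W$ consists of the polynomials of degree at most $l$ which vanish at
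$2j-\sigma_j^*$ for each column $j$ whose length is constant on \eqref{Y}. These
columns are of three kinds:
\[
 j\le j_1\ \text{ if }r_1=n;\qquad j>l-j_2\ \text{ if }r_2=n;\qquad
 l-j_2<j\le j_1\ \text{ if }r_1+r_2=n .
\]
The space $W_1$ has the same description with $(r_2,j_2)$ replaced by
$(r_2-2,j_2-1)$. This includes $d'=1$, where the new condition is vacuous. For
$W_2$ one changes $(r_1,j_1)$ in the same way.

In particular $W_1=W_2=0$ if $r_3<n$ and $j_3\le l$. If $W\ne0$ and $W$ has no
column of the third kind, then $W=W_1\cap W_2$. So $\varepsilon=0$ except in the
following three cases.

\smallskip
(a) \emph{$r_3=n+2$ and $j_3\le l+1$.} Here $\theta_1=\theta_2=0$, no zeros are
prescribed for $W_1$ or $W_2$, and $W$ has $j_1+j_2-l$ columns of the third
kind. Thus $\varepsilon=l+2-j_3$.

\smallskip
(b) \emph{$r_3\le n+1$ and $j_3\le l+1$, with at least one equality.} Here
$W=0$, and $W_1,W_2$ have no columns of the third kind. If $\theta_1=1$, the
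zeros prescribed for $W_1$ are the $2j-n$ with $j\le j_1$. If $\theta_2=1$,
those for $W_2$ are the $2j$ with $j>l-j_2$. When both occur we have
$j_1+j_2=l+1$ or $n=1$, and in either case the two sets are disjoint. Thus
\[
 \varepsilon=\max(0,\ l+1-\theta_1j_1-\theta_2j_2).
\]

(c) \emph{$r_3=n$ and $j_3\le l$.} Here $W=0$. For both $W_1$ and $W_2$ the
columns of the third kind prescribe the zeros $2j-r_1$ with
$l+2-j_2\le j\le j_1$. If $\theta_1=1$, this range extends down to $j=1$ for
$W_1$. If $\theta_2=1$, then $r_1=2$ and the range extends up to $j=l+1$ for
$W_2$. Thus
\[
 \varepsilon=(1-\theta_1)(l+1-j_2)+(1-\theta_2)(l+1-j_1).
\]

\emph{Summation.} Put $a_i=\min(l,\lfloor b_i\rfloor)$. Let $\eta_i=1$ if
$b_i=a_i$, and $\eta_i=0$ otherwise. The upper bounds in \eqref{zero} say that
$j_i\le a_i$. We have $\theta_i=1$ exactly when $\eta_i=1$ and $j_i=a_i$.

If $\eta_3=0$, only (b) occurs, and it means $j_3=a_3+1$. If $\eta_3=1$, only
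(a) and (c) occur, and they mean $j_3=a_3+1$ and $j_3=a_3$, respectively. The
number of pairs $j_1\le a_1$, $j_2\le a_2$ is $\max(0,e)$ for $j_3=a_3+1$, and
$\max(0,e-1)$ for $j_3=a_3$. All these pairs have $j_1,j_2\ge1$. They also have
$r_1,r_2\ge1$, except for pairs in case (a) with $r_1=n$ or $r_2=n$, which must
be discarded.

For $e\le0$ the sum is therefore empty, as the theorem asserts. Let $e\ge1$.
Then all $a_i\ge1$, so $\eta_i=1$ means $b_i\in\{1,\dots,l\}$. We must show that
\begin{equation}\label{sum}
 \sum\varepsilon=\max\big(0,\ e(l+1)-\eta_1b_1-\eta_2b_2-\eta_3b_3\big).
\end{equation}

If $\eta_3=0$ we add $e$ terms of type (b). The maximum in (b) matters only if
$\theta_1=\theta_2=1$, which forces $e=1$. So \eqref{sum} holds.

If $\eta_3=1$ and $e\ge2$, the terms of types (a) and (c) add up to
\[
 (e-\eta_1-\eta_2)(l+1-b_3)+(e-1)b_3-\sum_{i=1,2}\eta_i\,(b_i+b_3-l-1).
\]
This equals $e(l+1)-\eta_1b_1-\eta_2b_2-b_3$, and it is non-negative because
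each $\varepsilon$ is.

If $\eta_3=1$ and $e=1$, there is one pair, and it is of type (a). For
$\eta_1=\eta_2=0$ it contributes $l+1-b_3$. If, say, $\eta_1=1$, it is
discarded. Then $b_1+b_3=2l+1-a_2\ge l+1$, so both sides of \eqref{sum} vanish.
\end{proof}

\section{A proof of Theorem \ref{M}}

We return to arbitrary $N$, $s$ and $\omega$. By Proposition \ref{symbol} we
have to solve \eqref{main}. We will use the identity
\begin{equation}\label{radial}
 \tfrac14\partial_y\partial_y^t\,\big(p(yy^t)\big)=(\cB_{t/2}\,p)(yy^t)
 \qquad(y\in M_{n,t},\ t\ge0),
\end{equation}
which one checks on $p(T)=e^{\tr TW}$.

\begin{proof}[Proof of Theorem \ref{M}]
(1) Suppose that $\kappa_1$ is not singular, and put
$B=\sum_{i\ge2}\cB^{(i)}+\frac14\partial_x\partial_x^t$. The entries of $B$
commute and lower the degree. Let $Q=S_{\kappa_1}P$, with $S_{\kappa_1}$ acting
on $T_1$. By \eqref{conj}, equation \eqref{main} reads
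$(\partial_{T_1}+B)Q=0$. Its solutions are $Q=e^{-\tr T_1B}q$, where
$q=Q|_{T_1=0}$ is arbitrary. This correspondence is
$\mathrm{GL}(n)$-equivariant. By \eqref{zonal} the symbols of the elements of
$\cR_\omega$ are therefore the finite sums
\begin{equation}\label{multi}
 P=\sum_\nu\frac{C_\nu(-T_1B)}{|\nu|!\,(\kappa_1)_\nu}\ q(T_2,\dots,T_N,x),
 \qquad q\text{ of type }\omega,
\end{equation}
and $q$ is determined by $P$.

(2) Let $\xi\in M_{n,s}$. The set where $\xi\xi^t=0$ and $\rank\xi=r$ is empty
or fibres over an isotropic Grassmannian. In the latter case its dimension is
$nr+r(s-r)-r(r+1)/2$, so its codimension is
\[
 \tfrac12n(n+1)+\tfrac12(n-r)(2s-n-3r-1).
\]
For $s\ge2n-1$ this is at least $n(n+1)/2$ for every $r\le n$. The entries
$(\xi\xi^t)_{ab}$ with $a\le b$ then form a regular sequence. Let $\mathcal H$
be a graded $\mathrm{GL}(n)$-stable complement of the ideal they generate. Then
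$\C[\xi]=\mathcal H\otimes\C[\xi\xi^t]$, and $\C[\xi\xi^t]$ is a polynomial ring
in these entries.

Identify $P$ with the linear map $\phi:\C[\xi]\to\cP^{\otimes N}$ given by
$\phi(p)=p(\partial_x)P|_{x=0}$; it vanishes in high degrees. With
$B=\sum_i\cB^{(i)}$, equation \eqref{main} says that
$\phi((\xi\xi^t)_{ab}\,p)=-4B_{ab}\,\phi(p)$. The $B_{ab}$ commute and are
locally nilpotent. So every map on $\mathcal H$ which vanishes in high degrees
extends uniquely to a solution. As a $\mathrm{GL}(n)$-module the solution space
is thus
\[
 \mathcal H^*\otimes\cP^{\otimes N}\cong\C[x]\otimes\cP^{\otimes(N-1)},
\]
where $\mathcal H^*$ is the graded dual. This proves (2).

(3) Let $V^N_p$ be the space of polynomials of type $\det^2$ in $N$ symmetric
$p\times p$ matrices and $x\in M_{p,s}$, with $V_0^N=\C$. The character $\det^2$
can occur in $\cP_\nu\otimes(\cP^{\otimes(N-1)}\otimes\C[x])$ only for
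$\nu=(1^{n-p})$. It then occurs as often as the highest weight $(2^p)$ occurs
in the second factor, that is, $\dim V^{N-1}_p$ times. Hence
$\dim V_n^N=\sum_{p\le n}\dim V_p^{N-1}$, and
\[
 \dim V^N_n-\dim V^N_{n-1}=g_{\det^2}.
\]
Let $L$ be the $(n,n)$ entry of the matrix in \eqref{main}. For $P\in V_n^N$ the
polynomial $LP$ has weight $(2,\dots,2,0)$ and lies in $V^N_{n-1}$. By
equivariance $LP=0$ implies all of \eqref{main}. So it suffices to find weights
for which $L:V_n^N\to V_{n-1}^N$ is not surjective.

Put $t=n-1-\lceil s/2\rceil\ge0$. Take $\kappa_1=t/2$ and $\kappa_i=0$ for
$i>1$. Substitute $T_1=yy^t$ with $y\in M_{n,t}$, and $T_i=0$ for $i>1$. By
\eqref{radial}, $4L$ becomes the Laplacian in the last row of $(y,x)$. Choose
$x_0\in M_{\lceil s/2\rceil,s}(\C)$ whose rows span the orthogonal complement of
a maximal isotropic subspace $I\subset\C^s$. Fix the first $n-1$ rows of $(y,x)$
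to be $Z=\left(\begin{smallmatrix}1_t&0\\0&x_0\end{smallmatrix}\right)$.

A polynomial $P\in V^N_n$ does not change when rows of $Z$ are added to the last
row. As a function of the last row it is therefore a polynomial in the scalar
products with vectors of $I$, and so it is harmonic. Thus every $LP$ vanishes at
$Z$. On the other hand, choose a symmetric $G$ with $x_0Gx_0^t=1$. Then
$\det(T_1+xGx^t)\in V^N_{n-1}$ takes the value $1$ at $Z$. So $L$ is not
surjective.
\end{proof}

\begin{rem}\rm
For $n=1$ and $s\ge1$ part (2) is explicit at all weights. With
$B=\sum\cB^{(i)}$, a basis of $\cR_{\det^v}$ is given by the symbols
\[
 \sum_{r\ge0}\frac{(-xx^tB)^r}{r!\,(j+s/2)_r}\ H(x)\,T_1^{r_1}\cdots T_N^{r_N},
 \qquad j+2\sum r_i=v,
\]
where $H$ runs through a basis of the harmonic polynomials of degree $j$.
Indeed, these are solutions because
$\frac14\partial_x\partial_x^t\big((xx^t)^rH\big)=r(r-1+j+\frac s2)(xx^t)^{r-1}H$.
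Their harmonic parts are independent, and their number is $g_{\det^v}$. For
$N=2$, $s=1$ and $H=x$ these are the operators of Theorem \ref{B}(1).
\end{rem}

The theta decomposition \cite{Zi} attaches to a Jacobi form a vector of Siegel
modular forms of weight $\kappa=k-\frac12\rank m$, whose Fourier indices are the
matrices $T$. Such forms vanish if $\kappa<0$. For $\kappa\ge0$ their Fourier
coefficients are supported on $\rank T\le2\kappa$, by the theory of singular
forms \cite{Fr}. So, as far as the action on Jacobi forms is concerned, the
following analogue of Ibukiyama's criterion \cite{Ibu} covers every case left
open by Theorem \ref{M}(1).

\begin{prop}\label{sing}
Suppose that all $t_i=2\kappa_i$ are non-negative integers. The substitution
$T_i=y_iy_i^t$, $y_i\in M_{n,t_i}$, maps $\cR_\omega$ onto the space of
pluri-harmonic polynomials of type $\omega$ in $(y_1,\dots,y_N,x)$ which are
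invariant under $\prod\mathrm O(t_i)$. The operators in the kernel vanish on all
Jacobi forms of the given weights and indices.
\end{prop}

\begin{proof}
By \eqref{radial} the substitution turns \eqref{main} into the definition of
pluri-harmonicity. By the fundamental theorems of invariant theory it maps the
sum of the $\cP_\nu$ with at most $t_i$ rows isomorphically onto the
$\mathrm O(t_i)$-invariants. This sum is stable under $\cB_{\kappa_i}$, so
surjectivity follows. A symbol in the kernel vanishes whenever
$\rank T_i\le t_i$ for all $i$, and hence it kills every term of the Fourier
series.
\end{proof}

\section{Concluding remarks and open questions}

\begin{enumerate}
\item Covariance refers to the real Jacobi group. The operators therefore also
apply to subgroups, to half-integral weights and multiplier systems, and to
meromorphic Jacobi forms.

\item In Theorem \ref{all} a summand with $(d,d')\ne(0,0)$ annihilates
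holomorphic Jacobi forms, by the rank condition recalled in \S6. These summands
belong to the classification of covariant operators, but among Jacobi forms
they can matter only for those with poles or without the condition $T\ge0$.

\item The formula of Theorem \ref{B}(3) is symmetric in $b_1,b_2,b_3$, although
the proof treats $b_3$ quite differently. This is what one expects from taking
formal adjoints, which exchanges an argument of the operator with its value.

\item Apart from Theorem \ref{B}, we have not computed $\dim\cR_\omega$ when
$s\le2n-2$ and all $\kappa_i$ are singular. In that range Proposition \ref{sing}
describes the action on Jacobi forms, and Theorem \ref{M}(3) shows that the
dimension does jump. Is there a closed formula, at least for $N=2$ and
$\omega=\det^v$?
\end{enumerate}

\end{document}
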